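\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\C{{\mathbb C}}
\def\K{{\mathcal K}}
\def\V{{\mathcal V}}
\def\D{{\mathcal D}}
\DeclareMathOperator*{\Res}{Res}

\title{Conformally Superintegrable Laplace Equations\\ and Their B\^ocher Contractions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalnins, Miller and Subag classified the 2D Laplace equations with two 2nd order conformal symmetries and a nondegenerate potential. They showed that B\^ocher's coalescence of roots defines contractions of $\mathfrak{so}(4,\C)$ which connect these equations, their quadratic algebras and the associated Helmholtz systems. We give a short proof that can be checked by hand. The classification follows from one compatibility condition, which is a linear differential equation of Euler type. Its solutions are cubic polynomials, and the six regular systems are read off from their roots. The contractions follow from one residue formula, which expresses the potentials through B\^ocher's quadratic forms and stays continuous when roots merge.

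\medskip
\noindent{\it Key words:} superintegrable systems; B\^ocher contractions; St\"ackel transform

\noindent{\it 2020 Mathematics Subject Classification:} 81R12; 81R05; 37J35
\end{abstract}

\section{Introduction}

A 2D Helmholtz operator $\Delta_2+V$ is 2nd order superintegrable if it commutes with two further 2nd order operators and the three are independent. It is called nondegenerate if $V$ can vary in a 4-dimensional space containing the constants while the leading terms of the symmetries stay fixed. There are dozens of such systems, on spaces of constant curvature and on the surfaces of Darboux and Koenigs. Their limit relations include those of the Askey scheme~\cite{KMP2013}.

Kalnins, Miller and Subag~\cite{KMS} organized these systems by clearing the conformal factor of the metric. The eigenvalue equation then becomes a flat Laplace equation
\[
H\Psi=(\partial_z\partial_w+V)\Psi=0,\qquad z=x+iy,\quad w=x-iy.
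\]
Only a few such equations occur, and the limits between them come from B\^ocher's work on separation of variables~\cite{Bocher}. The purpose of this paper is to prove these results without the case-by-case computations.

\subsection{The nondegenerate Laplace systems}

A 2nd order conformal symmetry of $H$ has leading part $A(z)\partial_z^2+B(w)\partial_w^2$. A nondegenerate Laplace system consists of a 2-dimensional space $\K$ of pairs $(A,B)$ and a 4-dimensional space $\V$ of potentials admitting all of them. Precise definitions are in Section~\ref{s2}. Table~\ref{tab} lists the eight systems of \cite[Section~3.2]{KMS} in null coordinates. The cubic form $C$ is explained in Section~\ref{s3}.

\begin{table}[ht]\centering
\caption{The Laplace systems.}\label{tab}\vspace{1mm}
\begin{tabular}{llll}
\hline
symbol & basis of $\V$ & basis of $\K$ & $C(\xi,\eta)$\\
\hline
$[1,1,1,1]$ & $(z\pm w)^{-2}$, \ $(zw\pm1)^{-2}$ & $(z^2,w^2)$, \ $(z^4+1,w^4+1)$ & $4\xi(\eta^2-4\xi^2)$\\
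$[2,1,1]$ & $1$, \ $zw$, \ $(z\pm w)^{-2}$ & $(1,1)$, \ $(z^2,w^2)$ & $4\xi^2\eta$\\
$[3,1]$ & $1$, \ $z+w$, \ $3z^2+10zw+3w^2$, \ $(z-w)^{-2}$ & $(1,1)$, \ $(z,w)$ & $\xi^3$\\
$[2,2]$ & $1$, \ $zw$, \ $z^{-2}$, \ $wz^{-3}$ & $(z^2,w^2)$, \ $(0,1)$ & $4\xi\eta^2$\\
$[4]$ & $1$, \ $z$, \ $3z^2+2w$, \ $z^3+2zw$ & $(1,2w)$, \ $(0,1)$ & $4\eta^3$\\
$[0]$ & $1$, \ $z$, \ $w$, \ $zw$ & $(1,0)$, \ $(0,1)$ & $0$\\
\hline
$(1)$ & $1$, \ $z^{-2}$, \ $z^{-3}$, \ $z^{-4}$ & $(0,1)$, \ $(0,w)$ &\\
$(2)$ & $1$, \ $z$, \ $z^2$, \ $z^3$ & $(0,1)$, \ $(0,w)$ &\\
\hline
\end{tabular}
\end{table}

\begin{Theorem}\label{main}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[{\rm (a)}] A nondegenerate Laplace system is locally equivalent either to exactly one of the first six systems of Table~{\rm\ref{tab}}, or to an exceptional system with potentials $V=f(z)$. In the exceptional case $f$ is arbitrary, and $(1)$, $(2)$ are examples.
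\item[{\rm (b)}] Every B\^ocher limit from one symbol to another defines a contraction of $\mathfrak{so}(4,\C)$ to itself, which takes the system with the first symbol to the system with the second.
\item[{\rm (c)}] Each system in the table has a quadratic algebra. Every B\^ocher contraction takes it to a nondegenerate system, and the symmetries and structure constants converge. All eight systems are obtained from $[1,1,1,1]$ by successive contractions. Among the first six, the nontrivial contractions are exactly the following arrows and their composites:
\begin{equation}\label{order}
[1,1,1,1]\to[2,1,1],\qquad [2,1,1]\to[2,2]\to[4],\qquad [2,1,1]\to[3,1]\to[4],\qquad [4]\to[0].
\end{equation}
\item[{\rm (d)}] The nondegenerate Helmholtz superintegrable systems are exactly the St\"ackel transforms of the Laplace systems. A B\^ocher contraction of a system in the table induces contractions of its St\"ackel transforms and of their quadratic algebras, and contraction commutes with the transform. Conversely, every coordinate limit of these Helmholtz systems which is meromorphic in the contraction parameter and has a nondegenerate limit metric is induced in this way.
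\end{enumerate}
\end{Theorem}

\subsection{Earlier work and the present method}

The classification goes back to Koenigs~\cite{Koenigs}. Kalnins, Kress and Miller~\cite{KKM2} reduced it to the constant curvature case, settled in~\cite{KKPM}. Kress~\cite{Kress} distinguished the six St\"ackel classes by the cubic relation in the quadratic algebra; another invariant is given in~\cite{V2021}. The proof in~\cite{KMS} lists conjugacy classes of generators in the enveloping algebra of $\mathfrak{so}(4,\C)$ and tests the integrability conditions for each. Kress, Sch\"obel and Vollmer~\cite{KSV} derive conformally covariant structure equations with the help of computer algebra.

The closest work to Section~\ref{s3} is that of Daskaloyannis and Ypsilantis~\cite{DY}. They use Koenigs' Liouville coordinates, as we do, and reach six classes through a first order equation which is a normalized form of \eqref{cubic} below. They obtain it from the closure of the quadratic Poisson algebra, which they have to prove first. We obtain it directly, from three derivatives of the Bertrand--Darboux equation at one point. No closure theorem is needed, and we do not assume that the symmetries lie in an enveloping algebra.

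The contractions are worked out one at a time in \cite{KMS,KMSdetail}, with a separate substitution for the potential parameters in each case. They are given a general definition in~\cite{EKMS}. Here the residue formula \eqref{res} treats all of B\^ocher's limits at once. We are not aware of an earlier occurrence of this formula. The forms \eqref{model} come from the Frobenius algebra $\C[t]/(\chi)$, and Frobenius algebras have been used in a different way to construct superintegrable systems by Vollmer~\cite{V2026}. That symmetries and quadratic algebras follow a contraction by continuity is an idea of \cite{KM,KMS}.

The only result on superintegrable systems that we quote is the form of the structure relations of the generic system on the 2-sphere. It is stated in Section~\ref{s42} and is used only for the assertions about quadratic algebras.

\section{Conformal symmetries of the 2nd order}\label{s2}

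All functions are complex analytic. All statements are local, and we pass freely to smaller open sets. In null coordinates every 2D Laplace equation has the form $H\Psi=0$, after multiplication by a function. Two systems are \emph{equivalent} if they are related by a substitution $(z,w)\mapsto(\varphi(z),\psi(w))$, possibly combined with $z\leftrightarrow w$. Under the substitution $V$ becomes $\varphi'\psi'\,V(\varphi,\psi)$.

Let $\D$ be the ring of differential operators. We work modulo the left ideal $\D H$. Replacing $\partial_z\partial_w$ by $-V$ repeatedly, we see that each operator is congruent to a unique \emph{remainder} without mixed derivatives. An operator $S$ is a \emph{conformal symmetry} if $[S,H]\in\D H$. Congruent conformal symmetries may be substituted for one another in products.

A remainder of order 2 can be written
\[
S=A\partial_z^2+\big(\tfrac12A_z+\alpha\big)\partial_z+B\partial_w^2+\big(\tfrac12B_w+\beta\big)\partial_w+W.
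\]
If $S$ is a conformal symmetry, the terms of orders 3 and 2 in $[S,H]$ force $A$, $\alpha$ to depend only on $z$, and $B$, $\beta$ only on $w$. Put
\begin{gather*}
D_A=2A\partial_z^2+3A'\partial_z+A'',\qquad D_B=2B\partial_w^2+3B'\partial_w+B'',\\
\rho=-A'\partial_z-B'\partial_w-\tfrac12(A''+B'')-\alpha'-\beta'.
\end{gather*}
Then
\begin{align*}
[S,H]-\rho H={}&(2AV_z+A'V-W_w)\partial_z+(2BV_w+B'V-W_z)\partial_w\\
&+\tfrac12(D_AV+D_BV)-W_{zw}+(\alpha V)_z+(\beta V)_w .
\end{align*}
So a conformal symmetry satisfies
\begin{equation}\label{W}
W_w=2AV_z+A'V,\qquad W_z=2BV_w+B'V.
\end{equation}
These equations give $W_{zw}=D_AV=D_BV$. The remaining condition says that $\alpha\partial_z+\beta\partial_w$ is itself a conformal symmetry, so we may take $\alpha=\beta=0$. Thus the pair $(A,B)$ extends to a conformal symmetry exactly when the Bertrand--Darboux equation
\begin{equation}\label{BD}
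D_AV=D_BV
\end{equation}
holds. Under a change of coordinates $A$ and $B$ transform as coefficients of $\partial_z^2$ and $\partial_w^2$. In particular a nonzero $A$ or $B$ can be made equal to 1.

A \emph{nondegenerate Laplace system}, or simply a \emph{system}, is a pair $(\K,\V)$ with $\dim\K=2$ and $\dim\V=4$ such that \eqref{BD} holds for all $(A,B)\in\K$ and $V\in\V$. For a basis $(A_1,B_1)$, $(A_2,B_2)$ of $\K$ put
\[
\Delta=A_1B_2-A_2B_1,\qquad \omega_A=A_1A_2'-A_2A_1',\qquad \omega_B=B_1B_2'-B_2B_1'.
\]
The Wronskians $\omega_A$, $\omega_B$ transform as coefficients of $\partial_z^3$, $\partial_w^3$. We call the system \emph{regular} if $\Delta\not\equiv0$, and \emph{exceptional} otherwise.

The rows of Table~\ref{tab} are systems. For monomials this is checked with $D_{z^m}z^k=(2k+m)(k+m-1)z^{k+m-2}$. For $V=(z-w)^{-2}$ and a pair $(A(z),A(w))$, equation \eqref{BD} reads
\[
12\big(A(z)-A(w)\big)=6(z-w)\big(A'(z)+A'(w)\big)-(z-w)^2\big(A''(z)-A''(w)\big).
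\]
This holds for polynomials of degree at most 4, as one sees by translating $w$ to $0$. The other three potentials of $[1,1,1,1]$ follow from the invariance of its $\K$ under $w\mapsto-w$ and $w\mapsto1/w$. The first of these substitutions also serves for $[2,1,1]$.

\begin{Lemma}\label{jets}
For a regular system, at any point where $\Delta\ne0$ the map $V\mapsto(V,V_z,V_w,V_{zw})$ is an isomorphism $\V\to\C^4$. Each of $\K$, $\V$ consists of all solutions of \eqref{BD} for the other.
\end{Lemma}

\begin{proof}
The two equations \eqref{BD} can be solved for $V_{zz}$ and $V_{ww}$ in terms of $V$, $V_z$, $V_w$. Hence the four values determine all derivatives of a solution, and $\dim\V=4$ gives the claims about $\V$. Now let $(A,B)$ satisfy \eqref{BD} for all $V\in\V$. Eliminate $V_{zz}$, $V_{ww}$ and compare the coefficients of $V_z$ and $V_w$. This expresses $A'$ and $B'$ linearly in $A$ and $B$, so such pairs form a space of dimension at most 2.
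\end{proof}

\begin{Lemma}\label{exc}
An exceptional system is equivalent to one in which $\K$ is spanned by $(0,1)$, $(0,w)$ and the potentials depend only on $z$. This $\K$ admits every potential $f(z)$.
\end{Lemma}

\begin{proof}
If we could choose $A_1B_1\not\equiv0$, then $A_2/A_1=B_2/B_1$ would be constant, contradicting $\dim\K=2$. So we may suppose $A_1=A_2=0$. Then $\omega_B\not\equiv0$, and we choose $w$ so that $\omega_B=1$. Now
\[
0=(B_1D_{B_2}-B_2D_{B_1})V=3\omega_BV_w+\omega_B'V=3V_w .
\]
For $V=f(z)\neq0$ and $A=0$, equation \eqref{BD} is just $B''=0$.
\end{proof}

Write $V=\sum_{k=1}^4a_kV^{(k)}$ in a basis of $\V$. Let $S_1$, $S_2$ be the symmetries belonging to a basis of $\K$, with $W_1$, $W_2$ chosen linear in the parameters $a_k$. Their classical counterparts are $\sigma_j=A_jp^2+B_jq^2+W_j$.

\begin{Lemma}\label{indep}
For generic $a_k$, the functions $\sigma_1$, $\sigma_2$ are functionally independent on $pq+V=0$.
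\end{Lemma}

\begin{proof}
Substitute $q=-V/p$. At a point where $V=0$, \eqref{W} gives $\partial(\sigma_1,\sigma_2)/\partial(p,z)=2p(\omega_Ap^2+2\Delta V_w)$. In the regular case choose $V=0$, $V_w\ne0$ at the point, by Lemma~\ref{jets}. In the exceptional case arrange $\omega_A\ne0$ by interchanging $z$ and $w$, and take $V\equiv0$. So the Jacobian, which is polynomial in the $a_k$, is not identically zero.
\end{proof}

Put $R=[S_1,S_2]$. The system \emph{has a quadratic algebra} if, modulo $H$,
\begin{equation}\label{quad}
[S_1,R]\equiv f_1,\qquad [S_2,R]\equiv f_2,\qquad R^2\equiv f_3,
\end{equation}
where $f_1$, $f_2$, $f_3$ are symmetrized polynomials in $S_1,S_2,a_1,\dots,a_4$ of total degrees at most 2, 2, 3. Their coefficients are the \emph{structure constants}. Other choices of bases and of integration constants change these six generators linearly, so the property does not depend on the choices.

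\subsection{The St\"ackel transform}

For $0\ne U=\sum b_kV^{(k)}\in\V$, the \emph{St\"ackel transform} of the system is the Helmholtz operator $\tilde H=U^{-1}H$. Its potentials $V/U$ include the constants. The next statement is known \cite{Laplace,KMS}; we include a proof.

\begin{Proposition}\label{stackel}
The nondegenerate Helmholtz superintegrable systems are exactly the St\"ackel transforms of the Laplace systems. Relations \eqref{quad} become exact operator identities for the transform when $a_k$ is replaced by $a_k-b_k\tilde H$.
\end{Proposition}

\begin{proof}
Given a Helmholtz system $U^{-1}\partial_z\partial_w+\tilde V$, multiply it by $U$. Its symmetries become conformal symmetries. Their pairs $(A,B)$ are independent, because a symbol $h(z,w)\,pq/U$ Poisson commutes with $pq/U$ only for constant $h$. So we obtain a Laplace system with $U\in\V$.

Conversely, let $S$ be one of $S_1$, $S_2$, and let $W_U$ solve \eqref{W} with $V=U$. Since $\rho$ does not depend on the potential, $[S-EW_U,H-EU]=\rho(H-EU)$ for every constant $E$. The coefficient of $E$ gives $\rho U-[S,U]=[W_U,H]$. Therefore
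\[
[S,\tilde H]=U^{-1}(\rho U-[S,U])\tilde H=[W_U,\tilde H]\tilde H,
\]
and $\tilde S=S-W_U\tilde H$ commutes with $\tilde H$. By Lemma~\ref{indep}, $\tilde H$, $\tilde S_1$, $\tilde S_2$ are independent for generic parameters.

Modulo $\tilde H-E$, the operator $\tilde S$ is the symmetry for the parameters $a_k-b_kE$. So the difference $M$ of the two sides of a transformed relation lies in $\D(\tilde H-E)$ for every $E$. An operator with this property for infinitely many $E$ is zero. Indeed, if $M=M_1(\tilde H-E_1)=M_1(\tilde H-E)+(E-E_1)M_1$, then $M_1$ has the same property and lower order.
\end{proof}

\section{Classification of the Laplace systems}\label{s3}

\begin{Lemma}\label{key}
For a regular system there is a binary cubic form $C$ with constant coefficients such that
\begin{equation}\label{cubic}
\omega_A^2=C(A_1,A_2),\qquad \omega_B^2=C(B_1,B_2).
\end{equation}
If exactly one Wronskian vanishes identically, then the corresponding constant ratio $(A_1:A_2)$ or $(B_1:B_2)$ is a multiple root of $C$.
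\end{Lemma}

\begin{proof}
The statement does not depend on the coordinates or on the basis of $\K$. If both Wronskians vanish, take $C=0$. Otherwise we may suppose $\omega_A\not\equiv0$. Choose the basis with $A_1B_1\not\equiv0$ and the coordinates with $A_1=B_1=1$. Write $(A_2,B_2)=(X(z),Y(w))$ and $d=X-Y$. Then $\omega_A=X'$ and $\omega_B=Y'$. The two equations \eqref{BD} are
\[
V_{zz}=V_{ww}=:u,\qquad N:=2du+3X'V_z-3Y'V_w+(X''-Y'')V=0.
\]
The operator $\partial_z^2-\partial_w^2$ annihilates $V$ and all its derivatives. Hence
\begin{align*}
N_z&=2du_z+5X'u+(4X''-Y'')V_z-3Y'V_{zw}+X'''V,\\
N_w&=2du_w-5Y'u+(X''-4Y'')V_w+3X'V_{zw}-Y'''V,\\
N_{zz}-N_{ww}&=4X'u_z+4Y'u_w+8(X''+Y'')u+5X'''V_z+5Y'''V_w+(X''''+Y'''')V.
\end{align*}
Fix a point with $d\ne0$. By Lemma~\ref{jets} there is a potential with $V=V_w=V_{zw}=0$ and $V_z=2d$ at that point. There, $N=N_z=N_w=0$ give
\[
u=-3X',\qquad u_z=\frac{15X'^2}{2d}-4X''+Y'',\qquad u_w=-\frac{15X'Y'}{2d}.
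\]
Substituting in $N_{zz}-N_{ww}=0$ and multiplying by $d/10$, we get
\begin{equation}\label{compat}
d^2X'''-2dX'(2X''+Y'')+3X'\big(X'^2-Y'^2\big)=0.
\end{equation}

Since $X'\ne0$, we can write $X'^2=P(X)$ for some function $P$. Then $X''=\frac12P'$ and $X'''=\frac12P''X'$, and \eqref{compat} becomes
\[
\tfrac12d^2P''-2dP'+3P=3Y'^2+2Y''d .
\]
For fixed $w$ this is an Euler equation for $P$ in the variable $d=X-Y$. Its left side multiplies $d^k$ by $\frac12(k-2)(k-3)$. Therefore
\[
P(Y+d)=Y'^2+2Y''d+c_2d^2+c_3d^3,
\]
with $c_2$, $c_3$ independent of $d$. So $P$ is a polynomial of degree at most 3, and $P(Y)=Y'^2$, $P'(Y)=2Y''$ for every $w$. Take $C(\xi,\eta)=\xi^3P(\eta/\xi)$. If $Y$ is constant, then $P(Y)=P'(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (a)}]
By Lemma~\ref{exc} we may assume that the system is regular. By Lemma~\ref{jets} it suffices to classify $\K$.

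If $\omega_A\equiv\omega_B\equiv0$, then $\K$ has a basis $(A,0)$, $(0,B)$. Making $A=B=1$ we obtain $[0]$.

Otherwise we may suppose $\omega_B\not\equiv0$. Then $C$ is unique and nonzero. A change of basis $g\in{\rm GL}(2,\C)$ replaces $C$ by $(\det g)^2\,C\circ g^{-1}$. Under this action there are three orbits of nonzero cubics: simple roots, a double root, a triple root. If $\omega_A\equiv0$, the first is excluded by Lemma~\ref{key}. This leaves five cases. They are realized by the first five rows of Table~\ref{tab}, of which $[2,2]$ and $[4]$ have $\omega_A\equiv0$. Choose the basis of $\K$ so that $C$ is the form in the appropriate row.

Take $\zeta=B_2/B_1$ as a coordinate in place of $w$. Since $d\zeta/dw=\omega_B/B_1^2$, the coefficient $B_1$ becomes $\omega_B^2/B_1^3$, and so
\[
B_1=C(1,\zeta),\qquad B_2=\zeta\,C(1,\zeta).
\]
If $\omega_A\not\equiv0$, do the same with $z$. If $\omega_A\equiv0$, the multiple root of $C$ is $\eta=0$, so $A_2=0$, and we make $A_1=1$. In these coordinates $\K$ depends only on the case. The same construction applies to the row of the table. There the nonconstant ratios are rational functions and omit only finitely many values, so the two coordinate domains overlap. Hence the two systems are equivalent.

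Finally, regularity, the root multiplicities of $C$ and the number of vanishing Wronskians are invariants. They distinguish the six systems from one another and from the exceptional ones.
\end{proof}

\section{Tetraspherical coordinates and B\^ocher contractions}\label{s4}

Let $\Omega$ be a nondegenerate quadratic form on $\C^4$. \emph{Tetraspherical coordinates} are four independent linear combinations ${\bf x}(z,w)$ of $1$, $z$, $w$, $zw$ with $\Omega({\bf x}(z,w))\equiv0$. A function $F({\bf x})$ homogeneous of degree $-2$ gives the potential $F({\bf x}(z,w))$. The orthogonal group of $\Omega$ acts by M\"obius transformations of $z$ and of $w$, and by their interchange. A M\"obius transformation with denominator $cz+d$ and determinant 1 has derivative $(cz+d)^{-2}$. So the linear action on $F$ agrees with the transformation law of potentials.

By a \emph{B\^ocher contraction} we mean a family $g_\epsilon\in{\rm O}(4,\C)$, defined for small $\epsilon\ne0$ and meromorphic at $\epsilon=0$. (Such families are called special in~\cite{EKMS}.) We allow $\epsilon$ to be replaced by a power of itself. The maps $T_\epsilon X=g_\epsilon Xg_\epsilon^{-1}$ are in general singular at $\epsilon=0$, but $T_\epsilon^{-1}[T_\epsilon X,T_\epsilon Y]=[X,Y]$. They therefore form a generalized In\"on\"u--Wigner contraction of $\mathfrak{so}(4,\C)$ to itself.

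\subsection{B\^ocher's limits and a residue formula}

A \emph{symbol} is a partition $[n_1,\dots,n_m]$ of 4. Choose distinct numbers $e_1,\dots,e_m$, and arrange the coordinates of $\C^4$ as the coefficients of polynomials $y_r(s)$ of degree less than $n_r$. B\^ocher's forms with this symbol are \cite{Bocher,KMR}
\begin{equation}\label{pair}
\Omega=\sum_r\Res_{s=0}\frac{y_r(s)^2}{s^{n_r}},\qquad
\Phi(\lambda)=\sum_r\Res_{s=0}\frac{y_r(s)^2}{s^{n_r}(\lambda-e_r-s)} .
\end{equation}
For $[1,1,1,1]$ they are $\sum y_r^2$ and $\sum y_r^2/(\lambda-e_r)$. Put $\chi(\lambda)=\prod_r(\lambda-e_r)^{n_r}$ and $\chi_r=\chi/(\lambda-e_r)^{n_r}$.

A \emph{B\^ocher limit} consists of roots $e_r(\epsilon)$ and a linear substitution ${\bf x}=G_\epsilon{\bf x}'$, meromorphic in $\epsilon$, such that $(\Omega,\Phi,\chi)$ converges to a triple of the same kind, in general with another symbol.

Every merging of roots is realized by such a limit. To see this, identify $\C^4$ with the polynomials $f(t)$ of degree at most 3, and set
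\begin{equation}\label{model}
\Omega=\frac1{2\pi i}\oint\frac{f(t)^2}{\chi(t)}\,dt,\qquad
\Phi(\lambda)=\frac1{2\pi i}\oint\frac{f(t)^2}{\chi(t)(\lambda-t)}\,dt .
\end{equation}
The contour encloses the roots of $\chi$ but not $\lambda$. These forms are continuous in the coefficients of $\chi$. They take the shape \eqref{pair} when $y_r$ is the Taylor polynomial of $f/\sqrt{\chi_r}$ at $e_r$. So it is enough to keep $f$ fixed while the roots merge.

\begin{Lemma}\label{residue}
In suitable tetraspherical coordinates, the functions
\begin{equation}\label{res}
F_k=\sum_r\Res_{\lambda=e_r}\frac{\lambda^k}{\chi(\lambda)^2\,\Phi(\lambda)},\qquad k=0,1,2,3,
\end{equation}
form a basis of the potentials of the system with the same symbol in Table~{\rm\ref{tab}}.
\end{Lemma}

\begin{proof}
With $s=\lambda-e_r$ we have $\Phi=s^{-n_r}\big(y_r(s)^2+O(s^{n_r})\big)$. So the residue at $e_r$ is the coefficient of $s^{n_r-1}$ in $\lambda^k\chi_r^{-2}y_r^{-2}$. By Hermite interpolation, the first $n_r$ Taylor coefficients of a cubic polynomial can be prescribed independently at all the $e_r$. Hence the $F_k$ span the same space as the first $n_r$ Taylor coefficients of $y_r(s)^{-2}$, $r=1,\dots,m$. Take the following blocks $y_r$, for each of which $\Omega=0$:
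\[
\begin{array}{ll}
{}[1,1,1,1]\colon & z+w;\quad i(z-w);\quad zw-1;\quad i(zw+1),\\
{}[2,1,1]\colon & 1-2zws;\quad z+w;\quad i(z-w),\\
{}[3,1]\colon & 1+(z+w)s-2zws^2;\quad i(z-w),\\
{}[2,2]\colon & 1-zws;\quad z+ws,\\
{}[4]\colon & 1+zs-ws^2+zws^3.
\end{array}
\]
The expansion
\[
\big(1+u_1s+u_2s^2+u_3s^3\big)^{-2}=1-2u_1s+\big(3u_1^2-2u_2\big)s^2-\big(4u_1^3-6u_1u_2+2u_3\big)s^3+\cdots
\]
then gives the bases in the table, up to constant factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (b)}]
Choose orthonormal bases for the source and target forms $\Omega$. Then $G_\epsilon^{\mathsf T}G_\epsilon\to I$, so
\[
g_\epsilon=G_\epsilon\big(G_\epsilon^{\mathsf T}G_\epsilon\big)^{-1/2},
\]
with the root given by the binomial series, is a B\^ocher contraction. It differs from $G_\epsilon$ by a factor tending to $I$. Thus it produces the same limit for any family of functions converging on an open subset of $\C^4$, and in particular for $\Omega$ and $\Phi$.

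The function $\chi\Phi$ is a polynomial in $\lambda$. For the limit forms, and for generic ${\bf x}'$, it does not vanish at the roots of $\chi$. So for small $\epsilon$, \eqref{res} is the integral of $\lambda^k/(2\pi i\,\chi\cdot\chi\Phi)$ over fixed small circles about the limiting roots. It therefore converges, locally uniformly in ${\bf x}'$, to the function $F_k$ of the limit forms. By Lemma~\ref{residue}, a basis of the source potentials converges to a basis of the target potentials. The spaces $\K$ converge by Lemma~\ref{limit} below, and their limit is the target $\K$ by Lemma~\ref{jets}.
\end{proof}

\subsection{Contraction of the systems and their quadratic algebras}\label{s42}

\begin{Lemma}\label{limit}
Pull back a system of Table~{\rm\ref{tab}} by a B\^ocher contraction. The resulting spaces $\K_\epsilon$, $\V_\epsilon$ have bases which are holomorphic at $\epsilon=0$ and remain independent there. The limits $(\K_0,\V_0)$ form a system, and the symmetries converge. If the original system has a quadratic algebra, then so does the limit, and the structure constants converge.
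\end{Lemma}

\begin{proof}
The pulled back potentials are rational in $z$, $w$, with coefficients meromorphic in $\epsilon$. Near a generic point we can multiply them by powers of $\epsilon$ to get a basis $v_1,\dots,v_4$ holomorphic in $(z,w,\epsilon)$. Fix points $Q_j$ with $\det\big(v_i(Q_j)\big)\not\equiv0$. If a nontrivial constant combination of the $v_i$ vanishes at $\epsilon=0$, divide it by $\epsilon$ and use it in place of one of the $v_i$ occurring in it. This lowers the order of the determinant at $\epsilon=0$, so the process stops. The same argument applies to $\K_\epsilon$. Equation \eqref{BD} passes to the limit. So do the solutions of \eqref{W} that vanish at a fixed point, and hence the operators $S_j$.

For $\epsilon\ne0$, each relation \eqref{quad} writes the remainder of its left side as a linear combination of the remainders of finitely many symmetrized monomials in $S_1,S_2,a_1,\dots,a_4$. All these remainders converge. It is therefore enough to show that the monomials are linearly independent modulo $H$ at $\epsilon=0$.

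Suppose that a nonzero symmetrized polynomial $f$ in them lies in $\D H$ for all $a_k$. Give weight 1 to derivatives and weight 2 to the $a_k$. The leading symbols of $S_j$ and $H$ are then $\sigma_j$ and $pq+V$. So the top homogeneous part of $f$, evaluated at $\sigma_1,\sigma_2,a_1,\dots,a_4$, vanishes on $pq+V=0$. This contradicts Lemma~\ref{indep}.
\end{proof}

It remains to have one quadratic algebra to start from. On the sphere $s_1^2+s_2^2+s_3^2=1$ let $J_1=s_2\partial_{s_3}-s_3\partial_{s_2}$ and $L_1=J_1^2+a_2s_3^2/s_2^2+a_3s_2^2/s_3^2$, and define $J_2$, $J_3$, $L_2$, $L_3$ cyclically. The following is the standard structure of the system $S9$ \cite{KMP2007,KMP2013}. The $L_j$ commute with $\sum_j\big(J_j^2+a_j/s_j^2\big)=\sum_j(L_j+a_j)$. With $R=[L_1,L_2]$, the operators $[L_j,R]$ and $R^2$ are symmetrized polynomials in $L_1,L_2,L_3,a_1,a_2,a_3$ of total degrees at most 2 and 3 respectively.

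In the coordinates $(s_1,s_2,s_3)=\big(z+w,\,-i(z-w),\,1-zw\big)/(1+zw)$ we have $\sum J_j^2=(1+zw)^2\partial_z\partial_w$. Hence $\sum_j(L_j+a_j)+a_4=(1+zw)^2H$, where $H$ has the general $[1,1,1,1]$ potential. Each $J_j$ has the form $\alpha(z)\partial_z+\beta(w)\partial_w$. So $L_1$, $L_2$ are congruent to symmetries $S_1$, $S_2$ with pairs $(\alpha^2,\beta^2)$. These two pairs are independent, and they span $\K$ by Lemma~\ref{jets}. Since $L_3\equiv-L_1-L_2-\sum_{k=1}^4a_k$, the system $[1,1,1,1]$ has a quadratic algebra.

\subsection{The hierarchy of contractions}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (c)}]
By (b), merging roots gives all arrows of \eqref{order} among the first five systems, including the composite ones. For any regular system, take a point with $\Delta\ne0$ and substitute $(z_0+\epsilon z,\,w_0+\epsilon w)$. Then $\K$ tends to the space of constant pairs, so the limit is $[0]$.

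The substitution $(z,\epsilon w)$ takes $[4]$ to $(2)$. It takes the potentials of $[3,1]$ to the span of $1$, $z$, $z^2$, $z^{-2}$, which is $(1)$ after $z\mapsto1/z$. Thus all eight systems come from $[1,1,1,1]$ in at most two steps. Lemma~\ref{limit} now gives their quadratic algebras and the convergence statements.

There are no other arrows among the six regular systems. A Wronskian that vanishes identically still does so in the limit. If the limit has a nonzero Wronskian, say $\omega_B$, then the four cubic monomials in $B_1$, $B_2$ are independent at $\epsilon=0$. By \eqref{cubic} the forms $C$ then converge to the nonzero form of the limit, so the largest root multiplicity cannot decrease. By Table~\ref{tab}, these two restrictions leave only \eqref{order} and its composites.
\end{proof}

\section{The induced Helmholtz contractions}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (d)}]
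The first assertion is Proposition~\ref{stackel}.

Let $g_\epsilon$ be a B\^ocher contraction of a system in the table, and let $U^{-1}H$ be a St\"ackel transform. The pullback of $U$ has an expansion $U_\epsilon=\epsilon^\nu(U_0+O(\epsilon))$ with $U_0\ne0$. The coordinates $b_k(\epsilon)$ of $\epsilon^{-\nu}U_\epsilon$ in the basis of Lemma~\ref{limit} converge, so $U_0\in\V_0$. With the potential written in the same basis,
\[
\epsilon^\nu\,U_\epsilon^{-1}H_\epsilon\longrightarrow U_0^{-1}H_0 .
\]
Thus the limit of the transform is a transform of the limit. The symmetries $S_j-W_{j,U}\tilde H$ converge. So do the structure relations, which are those of Lemma~\ref{limit} with $a_k$ replaced by $a_k-b_k(\epsilon)\tilde H$. If $U$ is allowed to depend on $\epsilon$, every nonzero $U_0\in\V_0$ occurs.

For the converse, let a coordinate limit be given by $z=z_\epsilon({\bf u})$, $w=w_\epsilon({\bf u})$, where $z$, $w$ are the coordinates of the table. We assume that these functions become holomorphic in $({\bf u},\epsilon)$ after multiplication by a power of $\epsilon$, and that the rescaled metric has a nondegenerate limit. Let $\epsilon^m$ and $\epsilon^n$ be the leading powers in the differentials $dz_\epsilon$ and $dw_\epsilon$, and fix a point ${\bf u}_0$. Then
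\[
z_\epsilon=z_\epsilon({\bf u}_0)+\epsilon^m\hat z_\epsilon,\qquad w_\epsilon=w_\epsilon({\bf u}_0)+\epsilon^n\hat w_\epsilon,
\]
where $\hat z_\epsilon$, $\hat w_\epsilon$ converge to nonconstant functions $\hat z_0$, $\hat w_0$. The metric is proportional to $d\hat z_\epsilon\,d\hat w_\epsilon$, so its limit is proportional to $d\hat z_0\,d\hat w_0$. As the limit is nondegenerate, $(\hat z_0,\hat w_0)$ is a coordinate system near a generic point. The given substitution is therefore a convergent change of coordinates composed with the affine maps
\[
(\hat z,\hat w)\mapsto\big(z_\epsilon({\bf u}_0)+\epsilon^m\hat z,\ w_\epsilon({\bf u}_0)+\epsilon^n\hat w\big).
\]
These maps form a B\^ocher contraction, and it has the same limit.
\end{proof}

The converse applies to the limits of regular constant curvature systems found in~\cite{KM}, whenever the limit metric is nondegenerate. Their potentials and substitutions are algebraic. By Lemma~\ref{jets} the ratios of the potentials determine $z$ and $w$ locally, so $z_\epsilon$, $w_\epsilon$ are algebraic too. Near a generic point they are then meromorphic in a root of $\epsilon$.

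\section{Conclusions and discussion}

The classification rests on equation \eqref{compat}, which becomes linear when $X'^2$ is regarded as a function of $X$. The contractions rest on formula \eqref{res}, which makes no distinction between simple and multiple roots. The passage to symmetries, quadratic algebras and Helmholtz systems is then linear algebra.

The papers \cite{KMS,KMSdetail} also tabulate, for particular matrices, the traditional name of each limit and the exponent that we call $\nu$. We have proved the general statements which those tables illustrate, and have not recomputed the entries. One entry, a limit from $[0]$ to $(2)$, cannot come from exactly conformal maps, since a basis of $\K$ of the form $(A,0)$, $(0,B)$ persists in every limit. As in~\cite{KMS}, limits in which the metric degenerates are not treated.

\end{document}
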